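\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathrel{\mathcal{H}}}
\newcommand{\cL}{\mathrel{\mathcal{L}}}
\newcommand{\cR}{\mathrel{\mathcal{R}}}

\begin{document}

\title{On classical inverses and the inverse along an element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mary proved that the group, Drazin and Moore-Penrose inverses of an element
$a$ of a semigroup are its inverses along $a$, $a^m$ and $a^*$. We give one
short proof of the three statements. It rests on a two-line lemma: if $b$ is
the inverse of $a$ along $d$ and $b'$ that of $a'$ along $d'$, then $ad=d'a'$
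implies $ab=b'a'$.
\end{abstract}

The group inverse, the Drazin inverse \cite{Drazin58} and the Moore-Penrose
inverse \cite{Penrose55} are each defined by a list of equations that includes
a symmetry condition: $ab=ba$ for the first two, and $(ab)^*=ab$, $(ba)^*=ba$
for the third. The inverse along an element is defined without any such
condition. Yet it contains all three, and this is the main theorem of Mary's
paper \cite{Mary} (Theorem 3.1 of the arXiv version, whose numbering we use;
Theorem 11 in the journal). Drazin's $(b,c)$-inverse \cite{Drazin12} is an
independent and closely related unification.

The work lies in recovering the symmetry. The proof in \cite{Mary} goes through
theorems of Green \cite{Green51} and of Miller and Clifford \cite{MC56}, two
existence criteria, a formula involving $(ad)^\sharp$, and two theorems of
\cite{Drazin58}. The shortest route we know from the literature uses one
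argument for each kind of symmetry. Commutation is deduced from the bicommutant
theorem (\cite[Theorem 2.11]{Mary}, \cite[Section 2.2]{Mary12}), and the
hermitian conditions from the computation by which Penrose \cite{Penrose55}
reduced his four equations to two.

We show that both kinds of symmetry come from one implication, Lemma
\ref{lem}. Once symmetry is known, the two definitions to be compared say the
same thing, so both directions of the theorem follow together. The proof uses
no Green's relation, no existence criterion and no quoted result. The theorem
itself is not new, and neither is the device of evaluating one product in two
ways, which appears in the uniqueness and commutation proofs of \cite{Mary} and
in the intertwining results of \cite{Drazin13} and \cite{ZWZ}. What we add is
the form of the lemma, which we have not found stated elsewhere, and the
resulting common proof.

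The first section fixes the definitions. The second proves the lemma and, as a
complement, recovers the general theorems of \cite{Mary}. The third proves the
main theorem. The reader interested only in that proof needs Definition
\ref{def}, Lemma \ref{lem} and the few lines between them.

\section{Preliminaries}

Throughout, $S$ is a semigroup and $S^1$ is $S$ with an identity adjoined if it
has none. Whenever $*$ appears, it is an involution of $S$: $(x^*)^*=x$ and
$(xy)^*=y^*x^*$.

\subsection*{Generalized inverses}

An element $b$ is an \emph{outer} inverse of $a$ if $bab=b$, and an
\emph{inner} inverse if $aba=a$. Each classical inverse is an outer inverse
that satisfies a symmetry condition and one last equation:
\begin{center}
\begin{tabular}{l|c|c}
 & symmetry & last equation\\ \hline
group inverse & $ab=ba$ & $aba=a$\\
Drazin inverse, exponent $m\geq 1$ & $ab=ba$ & $a^{m+1}b=a^m$\\
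Moore-Penrose inverse & $ab=b^*a^*,\ ba=a^*b^*$ & $aba=a$
\end{tabular}
\end{center}
The element $a$ is Drazin invertible if the second line has a solution for
some $m$. (When $ab=ba$, Drazin's equation $b=b^2a$ is the same as $bab=b$.)

\subsection*{Green's relations}

These serve only in the complements. We write $x\cL y$ if $S^1x=S^1y$,
$x\cR y$ if $xS^1=yS^1$, and $x\cH y$ if both hold. Multiplication on the right
preserves $\cL$, and multiplication on the left preserves $\cR$. The product
$xy$ is a \emph{trace product} if $x\cR xy\cL y$.

\section{The inverse along an element}

\begin{definition}[\cite{Mary}]\label{def}
Let $a,b,d\in S$. Then $b$ is an \emph{inverse of $a$ along $d$} if
\[
bad=d=dab\qquad\text{and}\qquad b\in dS\cap Sd .
\]
\end{definition}

Multiplying the two equations by elements of $S$, we get
\begin{equation}\label{id}
(ba)u=u\quad\text{for } u\in dS,\qquad\qquad v(ab)=v\quad\text{for } v\in Sd .
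\end{equation}
The choice $u=b$ shows that $b$ is an outer inverse of $a$. It is also unique:
if $c$ is another inverse of $a$ along $d$, then $b=b(ac)=(ba)c=c$.

\begin{lemma}\label{lem}
Let $b$ be the inverse of $a$ along $d$, and $b'$ the inverse of $a'$ along
$d'$. If $ad=d'a'$, then $ab=b'a'$.
\end{lemma}

\begin{proof}
We have $ab\in adS=d'a'S\subseteq d'S$ and $b'a'\in Sd'a'=Sad\subseteq Sd$.
Hence $ab=(b'a')(ab)=b'a'$, by (\ref{id}) for $b'$ and then for $b$.
\end{proof}

The lemma could also be read off from Mary's formula
$b=d(ad)^\sharp=(da)^\sharp d$, where $\sharp$ denotes the group inverse
\cite[Corollary 2.9]{Mary}. Proving it directly is what allows us to do without
that formula and the theory behind it.

\medskip
The next two propositions are known and are not used in the proof of Theorem
\ref{main}. The first is \cite[Theorem 2.1]{Mary}. It shows that the four
definitions offered there agree with Definition \ref{def}.

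\begin{proposition}\label{equiv}
For $a,b,d\in S$, the following are equivalent:
\begin{enumerate}
\item $b$ is the inverse of $a$ along $d$;
\item $b\cH d$ and $bab=b$;
\item $b\cH d$, and $b$ is an inner and outer inverse of $ae$ for some
idempotent $e\cR d$;
\item $b\cH d$, and $b$ is an inner and outer inverse of $fa$ for some
idempotent $f\cL d$.
\end{enumerate}
\end{proposition}

\begin{proof}
$[1\Leftrightarrow 2]$ Under 1, we have seen that $bab=b$, and the definition
gives $b\cH d$. Under 2, $d\in bS^1\cap S^1b$ gives $bad=d=dab$, and
$b=bab\in bS\cap Sb=dS\cap Sd$.

$[2\Leftrightarrow 3]$ Under 2, $e=ba$ is idempotent, $e\cR b\cR d$, and
$ae=aba$ has $b$ as an inner and outer inverse. Under 3, $b\in eS^1$, so $eb=b$
and $b=b(ae)b=bab$. The equivalence $2\Leftrightarrow 4$ is dual.
\end{proof}

The second gathers \cite[Theorems 2.5 and 2.11]{Mary} and the criterion
$dad\cH d$ of Mary and Patr\'{\i}cio \cite{MP13}.

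\begin{proposition}\label{exist}
For $a,d\in S$, the following are equivalent:
\begin{enumerate}
\item $a$ has an inverse $b$ along $d$;
\item $(ae)d$ and $d(ae)$ are trace products for some idempotent $e\cR d$;
\item $dad\cH d$.
\end{enumerate}
In this case $b$ commutes with every $c$ that commutes with $a$ and $d$.
\end{proposition}

\begin{proof}
$[1\Rightarrow 2]$ Take $e=ba$. Then $(ae)d=ad$ and $d(ae)=da$. These are trace
products because $d=b(ad)=(da)b$ and $ae=aba\in adS\cap Sda$.

$[2\Rightarrow 3]$ Since $ed=d$, we have $dad=d(ae)d$. From $(ae)d\cR ae$ we
get $dad\cR d(ae)\cR d$. From $d(ae)\cL ae$ we get $dad\cL (ae)d\cL d$.

$[3\Rightarrow 1]$ Write $d=dadx=ydad$ with $x,y\in S^1$, and put
$b=dx=ydadx=yd$. Then $bad=d=dab$ and $b=dadx^2=y^2dad\in dS\cap Sd$.

Finally, if $c$ commutes with $a$ and $d$, then $bc\in Sd$ and $cb\in dS$, so
(\ref{id}) gives $bc=bcab=bacb=cb$.
\end{proof}

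\section{The classical inverses as inverses along $d$}

We prove Mary's theorem for each element $b$ and each exponent $m$ separately.

\begin{theorem}\label{main}
Let $a,b\in S$ and $m\geq 1$.
\begin{enumerate}
\item $b$ is a group inverse of $a$ if and only if it is the inverse of $a$
along $a$.
\item $b$ is a Drazin inverse of $a$ with exponent $m$ if and only if it is the
inverse of $a$ along $a^m$.
\item $b$ is a Moore-Penrose inverse of $a$ if and only if it is the inverse of
$a$ along $a^*$.
\end{enumerate}
Thus $a$ is group (resp.\ Drazin, Moore-Penrose) invertible exactly when it is
invertible along $a$ (resp.\ some $a^m$, $a^*$). The two inverses then
coincide, and the inverses along $a$ and $a^*$ are inner.
\end{theorem}

\begin{proof}
Statement 1 is statement 2 with $m=1$. Put $d=a^m$ in 2 and $d=a^*$ in 3, and
call $b$ \emph{symmetric} if it satisfies the corresponding symmetry condition
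of Section 1. The theorem is the conjunction of two facts.

\smallskip
\emph{The inverse $b$ of $a$ along $d$ is a symmetric outer inverse.}
It is outer by (\ref{id}). If $d=a^m$, then $ad=da$, and Lemma \ref{lem} gives
$ab=ba$. If $d=a^*$, applying $*$ to Definition \ref{def} shows that $b^*$ is
the inverse of $a^*$ along $d^*=a$. Since $ad=d^*a^*$ and $a^*d^*=da$, Lemma
\ref{lem} gives $ab=b^*a^*$ and $a^*b^*=ba$.

\smallskip
\emph{A symmetric outer inverse $b$ is an inverse along $d$ if and only if it
satisfies the last equation.}
The condition $b\in dS\cap Sd$ is automatic, since symmetry turns $b=bab$ into
\[
b=a^mb^{m+1}=b^{m+1}a^m,\qquad\text{resp.}\qquad b=a^*b^*b=bb^*a^* .
\]
There remain $bad=d$ and $dab=d$. By symmetry, each of them reads
$a^{m+1}b=a^m$ when $d=a^m$, and each reads $(aba)^*=a^*$ when $d=a^*$.
\end{proof}

The identities in the last display are classical. Those involving $*$ go back
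to Penrose \cite{Penrose55} and are also used in \cite{Mary}.

\begin{remark}
If $S$ is a monoid, the proof holds unchanged for $m=0$, where it describes the
ordinary inverse. The uniqueness of the classical inverses was not used. It
follows from the theorem and the uniqueness of the inverse along $d$, since a
Drazin inverse with exponent $m$ is also one with every larger exponent.
\end{remark}

Putting $d=a$, $a^m$ and $a^*$ in Proposition \ref{exist}, we recover known
existence criteria and commutation properties (compare
\cite[Corollary 3.2]{Mary}).

\begin{corollary}
Let $a\in S$.
\begin{enumerate}
\item $a$ is group invertible if and only if $a^3\cH a$.
\item $a$ is Drazin invertible if and only if $a^{2m+1}\cH a^m$ for some
$m\geq1$.
\item $a$ is Moore-Penrose invertible if and only if $a^*aa^*\cH a^*$.
\end{enumerate}
The group and Drazin inverses commute with every element that commutes with
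$a$, and the Moore-Penrose inverse with every element that commutes with $a$
and $a^*$.
\end{corollary}

\end{document}
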